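\documentclass[aps,prd,onecolumn,nofootinbib,11pt]{revtex4-2}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\Mp}{M_{\rm P}}
\newcommand{\Mm}{M_{\rm GM}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eP}{\epsilon_\Phi}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Eq}[1]{Eq.~\eqref{#1}}
\newcommand{\Sec}[1]{Sec.~\ref{#1}}
\newcommand{\Tab}[1]{Table~\ref{#1}}
\begin{document}
\title{Symmetry-protected neutrino, messenger, and inflationary scale relations\\ in a supersymmetric 331 model with \texorpdfstring{$SU(6)$}{SU(6)} unification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khan and Li recently related the inverse-seesaw, messenger, unification, and inflationary sectors of a supersymmetric $331$ model from $SU(6)$, on the condition that several allowed operators are absent. We show that no symmetry can meet this condition with their Higgs couplings and lepton-number operator, and we construct a modified model in which symmetries remove the competing neutrino and spurion operators. Non-negative $R$ charges determine the superpotential to all orders. The inverse seesaw acts on the observed neutrinos, all exotic fermions are massive, and the lightest tree-level neutrino mass is of fourth order in the ratio of the $331$ scale to the cutoff for arbitrary Wilson coefficients. Unification fixes the messenger mass near $\sqrt{M_Gv_{331}}$ and the Majorana parameter near $2\Lambda_Xv_{331}/M_G$, where $\Lambda_X$ is the gauge-mediation scale. Up to dimensionless couplings, the neutrino mass is then set by the weak scale, the unification scale, the CMB-normalized inflaton coupling, and the vacuum sensitivity. At our benchmark this sensitivity is about $0.2$, compared with $7.5\times10^3$ previously. For the standard nonminimal K\"ahler potential, every physical scalar of the $331$ theory transverse to the inflaton has $m^2\ge2H^2$ throughout inflation. The symmetries are compatible with $SU(6)$ breaking by boundary conditions, but not with a four-dimensional $SU(6)$ Higgs sector.
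\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
A relation between the scales of a unified theory is a prediction only if the operators that would spoil it are forbidden. The gauge group $G_{331}=SU(3)_C\times SU(3)_L\times U(1)_X$ embeds in $SU(6)$ with one $\mathbf{15}+2\,\overline{\mathbf6}$ per family~\cite{Deppisch,LiPei}. In a supersymmetric version of this embedding, Khan and Li~\cite{KhanLi} found three relations. The lightest neutrino mass scales as the fourth power of $v_{331}$ over the cutoff. The messenger mass is tied to a lepton-number mediator scale and to the unified coupling. The CMB amplitude fixes the radial mass of the $331$ vacuum.

Those authors also listed what prevents the relations from being predictions. Their parity separates the inverse seesaw from the observed leptons and leaves exotic quarks unpaired. Their symmetries allow much larger singlet masses and a coupling of the spurion to the $331$-breaking fields. The heavy spectrum is postulated, inflationary stability is tested for three neutral fields, and the vacuum needs a cancellation at the level of $10^{-4}$. Two later studies keep the same selection rules. One finds a vacuum sensitivity above $10^3$~\cite{KhanHiggsino}, and the other again tests only the neutral directions~\cite{KhanPBH}.

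The inverse seesaw~\cite{MohapatraValle} with an antisymmetric Dirac matrix is familiar in $331$ models~\cite{Dias}. We take the placement of the leptons and the two singlets per family from the nonsupersymmetric model of Ref.~\cite{LiPei}, where unwanted couplings were omitted by hand. Higher-dimensional corrections to the antisymmetric texture were studied in Ref.~\cite{Chacko}. Small Majorana masses from supersymmetry-breaking K\"ahler operators follow the mechanism of Ref.~\cite{GM} and have been applied to neutrinos in Refs.~\cite{AHMSW,BJR}. We use holomorphic selection rules~\cite{LNS} and an $R$ symmetry of the type used in hybrid inflation~\cite{DSS}. The new element is a charge assignment for which all operators relevant to the neutrino masses can be listed.

Messengers in incomplete multiplets, including adjoints, were considered in Refs.~\cite{Martin,HYZ}. We choose a set that cancels the nonuniversal running above the $331$ scale. Unification then determines the messenger mass. This removes the two split-octet masses, the messenger mass, and the lepton-number mediator scale of Ref.~\cite{KhanLi} as separate parameters.

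The inflationary potential is that of Ref.~\cite{KhanLi}. It belongs to the class of nonminimal supergravity models with a stabilized singlet~\cite{Lee,FKLMV}, and mass spectra along similar trajectories have been obtained for other gauge groups~\cite{PallisToumbas}. Here the $R$ charges give a bound for every scalar of the $331$ theory, independently of the Yukawa couplings.

Section~\ref{sec:model} defines the model. Section~\ref{sec:rules} proves two obstructions for the original construction and classifies the operators of the new one. Neutrino masses, unification, proton decay, and inflation are treated in Secs.~\ref{sec:iss}--\ref{sec:inflation}. Section~\ref{sec:relation} combines the results into one relation and separates inputs from derived quantities. The longer derivations are in the appendices. All numbers are evaluations of closed formulas or are quoted from the cited work.

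\section{Supersymmetric $331$ model with $SU(6)$ families}\label{sec:model}
\subsection{Embedding and field content}
We write the $U(1)_X$ charge as $q_X/(2\sqrt3)$, so that $\mathbf6=(\mathbf3,\mathbf1,-1)\oplus(\mathbf1,\mathbf3,+1)$ in terms of $q_X$. Hypercharge is $Y_{\rm SM}=T_{8L}/\sqrt3+q_X/3$. Table~\ref{tab:fields} lists all chiral superfields below the unification scale $M_G$. The families are complete, anomaly-free $SU(6)$ families, and the other fields are vectorlike or real. The symbols $H_{15}$, $H_6$, and $\Phi$ denote the color-singlet parts of the corresponding $SU(6)$ multiplets.

\begin{table}[t]
\centering
\caption{Superfields and charges. The superpotential has $R=2$. Fields in the first block are odd under matter parity and all others are even. The combination $3\cQ-4q_X$ is constant on each $SU(6)$ matter multiplet.}
\label{tab:fields}
\begin{tabular}{@{}lllccc@{}}
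\toprule
superfield & $SU(6)$ & $(SU(3)_C,SU(3)_L,q_X)$ & $R$ & $\cQ$ & $P$\\
\midrule
$Q_L,\ u^c,\ e$ & $\mathbf{15}$ & $(\mathbf3,\mathbf3,0),\ (\bar{\mathbf3},\mathbf1,-2),\ (\mathbf1,\bar{\mathbf3},2)$ & $1/2$ & $1/3,\ -7/3,\ 3$ & $0$\\
$d^c,\ \ell$ & $\overline{\mathbf6}$ & $(\bar{\mathbf3},\mathbf1,1),\ (\mathbf1,\bar{\mathbf3},-1)$ & $1/2$ & $5/3,\ -1$ & $0$\\
$D^c,\ \ell'$ & $\overline{\mathbf6}{}'$ & $(\bar{\mathbf3},\mathbf1,1),\ (\mathbf1,\bar{\mathbf3},-1)$ & $3/2$ & $-1/3,\ -3$ & $0$\\
$N$ & $\mathbf1$ & singlet & $3/2$ & $1$ & $0$\\
$N'$ & $\mathbf1$ & singlet & $1/2$ & $3$ & $0$\\
\midrule
$H_{15},\ \bar H_{15}$ & $\mathbf{15},\ \overline{\mathbf{15}}$ & $(\mathbf1,\bar{\mathbf3},2),\ (\mathbf1,\mathbf3,-2)$ & $1$ & $2,\ -2$ & $0,\ -1$\\
$H_6,\ \bar H_6$ & $\mathbf6,\ \overline{\mathbf6}$ & $(\mathbf1,\mathbf3,1),\ (\mathbf1,\bar{\mathbf3},-1)$ & $1$ & $2,\ -2$ & $1,\ 0$\\
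$J,\ \bar J$ & $\mathbf1$ & singlets & $1$ & $2,\ -2$ & $0,\ -1$\\
$\Phi,\ \bar\Phi$ & $\mathbf6,\ \overline{\mathbf6}$ & $(\mathbf1,\mathbf3,1),\ (\mathbf1,\bar{\mathbf3},-1)$ & $0$ & $0$ & $0$\\
$S$ & $\mathbf1$ & singlet & $2$ & $0$ & $0$\\
\midrule
$\Sigma_C,\ \Sigma_L$ & $\mathbf{35}$ & $(\mathbf8,\mathbf1,0),\ (\mathbf1,\mathbf8,0)$ & $1/4$ & $-1/2$ & $0$\\
$\Psi_{1,2},\ \bar\Psi_{1,2}$ & $\mathbf6,\ \overline{\mathbf6}$ & $(\mathbf1,\mathbf3,1),\ (\mathbf1,\bar{\mathbf3},-1)$ & $1/4$ & $-1/2$ & $0$\\
\midrule
$X$ & $\mathbf1$ & spurion & $3/2$ & $1$ & $0$\\
$\mu_{15}$ & $\mathbf1$ & holomorphic mass spurion & $0$ & $0$ & $1$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Selection rules and Higgs masses}
We impose $U(1)_R\times U(1)_\cQ\times U(1)_P$ and matter parity. Every operator allowed by these rules is included, suppressed by the appropriate power of a cutoff $M$. The most general renormalizable superpotential, derived in \Sec{sec:W}, is
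\begin{align}
W={}&y^uQ_Lu^cH_{15}+y^dQ_Ld^c\bar H_6+y^ee\ell\bar H_6+y^DQ_LD^c\bar\Phi+y^Ee\ell'\bar\Phi\nonumber\\
&+\tfrac12\,y\,\ell\ell H_{15}+Y\ell\Phi N+Y'\ell'\Phi N'
+\kappa S\big(\bar\Phi\Phi-\tfrac12v_0^2\big)+W_H+W_{\rm GM},\label{eq:W}\\
W_H={}&\mu_{15}\bar H_{15}H_{15}+\lambda_HH_{15}\bar H_6\bar\Phi+\bar\lambda_H\bar H_{15}H_6\Phi\nonumber\\
&+\lambda_JJ\bar H_6\Phi+\bar\lambda_J\bar JH_6\bar\Phi+c_J\mu_{15}J\bar J,\label{eq:WH}\\
W_{\rm GM}={}&X\big(\Tr\Sigma_C^2+\Tr\Sigma_L^2+\bar\Psi_1\Psi_1+\bar\Psi_2\Psi_2\big).\label{eq:WGM}
\end{align}
Family indices are suppressed, and the $SU(3)_L$ contraction gives $y^T=-y$. We set the messenger couplings to one and write $\langle X\rangle=\Mm+\theta^2F_X$ and $\Lambda_X=F_X/\Mm$.

In the vacuum $\langle\Phi\rangle=\langle\bar\Phi\rangle=v/\sqrt2$, with $v\equiv v_{331}$, the couplings $y^D$, $y^E$, and $Y'$ give Dirac masses to all exotic quarks and leptons. The Higgs doublets and the neutral Higgs singlets have the mass matrices
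\begin{equation}
\mathcal M_D=\begin{pmatrix}\mu_{15}&\bar\lambda_Hv/\sqrt2\\ \lambda_Hv/\sqrt2&0\end{pmatrix},\qquad
\mathcal M_0=\begin{pmatrix}\lambda_Jv/\sqrt2&c_J\mu_{15}\\0&\bar\lambda_Jv/\sqrt2\end{pmatrix}.
\end{equation}
The rows and columns of $\mathcal M_D$ are $(\bar H_{15},\bar H_6)$ and $(H_{15},H_6)$. Those of $\mathcal M_0$ are $(J,H_6)$ and $(\bar H_6,\bar J)$. The charged singlets of $H_{15}$ and $\bar H_{15}$ have mass $\mu_{15}$, and $S$ pairs with the radial mode at mass $\kappa v$. We take $\mu_{15}\lesssim\bar\lambda_Hv$, both of order $v$. For $\lambda_H\ll\bar\lambda_H$ one doublet pair is light, with
\begin{equation}
\mu\simeq\frac{\lambda_H\bar\lambda_Hv^2}{2\,(\mu_{15}^2+\bar\lambda_H^2v^2/2)^{1/2}} .
\end{equation}
Its mass is small because $\lambda_H$ is small, and no cancellation in $\det\mathcal M_D$ is needed.

\subsection{Breaking of the unified symmetry}\label{sec:uv}
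The mixed anomalies of $U(1)_\cQ$ with $(U(1)_X,SU(3)_L,SU(3)_C)$ cancel in each family and in each Higgs pair. The messengers leave $-\frac12(1,5,3)$. In a four-dimensional $SU(6)$ theory whose breaking preserves $U(1)_\cQ$, the heavy fields would not contribute and these three numbers would be equal. Such a completion is therefore excluded. A related obstruction for $R$ symmetries is proved in Ref.~\cite{FRV}.

Breaking by boundary conditions~\cite{Kawamura,HallNomura} avoids the obstruction. Take a five-dimensional $SU(6)$ vector multiplet on $S^1/(Z_2\times Z_2')$ with radius $R_5$ and parities $\mathbf1_6$ and $\diag(-\mathbf1_3,\mathbf1_3)$, which leave $G_{331}$ unbroken~\cite{PST}. Place the fields of \Tab{tab:fields} on the boundary where only $G_{331}$ acts. There are then no colored Higgs partners and no uneaten bifundamentals. The charged heavy spectrum consists of massive vector multiplets: $G_{331}$ adjoints at $2k/R_5$ and bifundamentals at $(2k-1)/R_5$, for $k\ge1$. In this realization the $SU(6)$ family pattern is an input and the Yukawa matrices are unrelated. Below we require only $G_{331}$ invariance of the operators, so the classification holds for any completion that respects the selection rules.

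\section{Selection-rule obstructions and operator classification}\label{sec:rules}
\subsection{Obstructions in the original construction}\label{sec:nogo}
Consider any exact internal symmetry that commutes with the gauge group. It may be discrete or continuous, Abelian or not, and $R$ or non-$R$.

First, \emph{no such symmetry makes $X^\dagger(\bar\Phi\Phi)NN$ the leading source of the singlet mass.} Both $S\bar\Phi\Phi$ and $S$ occur in $W$, so $\bar\Phi\Phi$ is invariant. Removing this factor from $c_{ij}X^\dagger(\bar\Phi\Phi)N_iN_j$ leaves an invariant operator of lower dimension with the same flavor tensor. Assigning a charge to $v_0^2$ does not help, because the inflationary K\"ahler potential also contains $\bar\Phi\Phi$ with a large coefficient.

Second, \emph{no such symmetry protects the quartic law if $W$ contains both $\mu_6\bar H_6H_6$ and $\lambda_H\bar H_6H_{15}\bar\Phi$.} These terms force $H_6$ and $H_{15}\bar\Phi$ to transform in the same way. Hence
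\begin{equation}
\frac{(\ell_iH_{15}\bar\Phi)(\ell_j\Phi)}{M^2}\ \text{ allowed}
\quad\Longrightarrow\quad
\frac{(\ell_iH_6)(\ell_j\Phi)}{M}\ \text{ allowed}.
\label{eq:nogo}
\end{equation}
The first operator is the one used in Ref.~\cite{KhanLi}, and the second is of the type used in Ref.~\cite{Chacko}. The light doublet has $H_6/H_{15}=-\lambda_Hv/(\sqrt2\mu_6)$, which is $-0.71$ at the benchmark of Ref.~\cite{KhanLi}. The generic correction to the Dirac matrix is therefore of order $v/M$, and it generates a lightest mass of order $(v/M)^2$.

The particular charges of Ref.~\cite{KhanLi} allow more, because they do not distinguish $H_6$ from $\Phi$. In the notation of that paper, the linear-seesaw coupling $\bar6'H_6N_s$ and the Weinberg operator $(\bar6'H_6)^2/M$ are both invariant. For $M=\Mp$ the latter gives about $4\times10^{-6}$~eV, while the quartic term is of order $10^{-57}$~eV. These operators are additional to the ones listed there.

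The charges of \Tab{tab:fields} avoid the first obstruction by giving lepton number to $X$. They avoid the second by forbidding $\mu_6$ and charging $\mu_{15}$.

\subsection{The superpotential to all orders}\label{sec:W}
Only the messengers have odd $4R$, so they occur in pairs and have no tadpoles. Among the other fields, those with half-odd-integer $R$ are the matter fields and $X$. Matter parity therefore implies that an operator without messengers contains an even number of factors $X$ or $X^\dagger$.

All $R$ charges are non-negative and $R(X^2)=3>2$. It follows that \emph{$X$ does not appear in the messenger-free superpotential at any order}. The only factors with $R=0$ are $\Phi$, $\bar\Phi$, and $\mu_{15}$. Up to these factors, a term with $R=2$ and $\cQ=0$ belongs to one of five classes:
\begin{enumerate}
\item[(a)] The single field $S$.
\item[(b)] One of $H_{15},H_6,J$ times one of $\bar H_{15},\bar H_6,\bar J$.
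\item[(c)] One field with $R=\frac12$ and one with $R=\frac32$, namely $Q_LD^c$, $e\ell'$, $\ell N$, or $N'\ell'$.
\item[(d)] Two fields with $R=\frac12$ and one with $R=1$. These are $Q_Lu^c$ or $\ell\ell$ times one of $H_{15},H_6,J$, and $Q_Ld^c$, $e\ell$, or $N'\ell$ times one of $\bar H_{15},\bar H_6,\bar J$.
\item[(e)] Four matter fields with $R=\frac12$.
\end{enumerate}
Since $W$ is holomorphic in $\mu_{15}$, a positive $P$ charge cannot be compensated. This removes $\bar H_6H_6$ from class (b) and every term containing $H_6$ from class (d). In particular, it removes the second operator in \Eq{eq:nogo}. A term with two messengers needs a further $R=\frac32$, and only $X$ supplies it with even matter parity.

The gauge-invariant terms of dimension at most three in this list are those of Eqs.~\eqref{eq:W}--\eqref{eq:WGM}. The operators $NN$, $\bar H_6\Phi$, $X\bar\Phi\Phi$, $S^3$, and $SH_6\bar\Phi$ identified in Ref.~\cite{KhanLi} are absent, as are $\ell H_6N$ and $(\ell H_6)^2$. They remain absent with any number of additional $\Phi$, $\bar\Phi$, or $X$ insertions.

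\subsection{Lepton-number-violating K\"ahler operators}\label{sec:K}
The generator
\begin{equation}
B-L=4Y_{\rm SM}-\cQ
\end{equation}
has its usual values on quarks and leptons. It is preserved by $\langle\Phi\rangle$, $\langle\bar\Phi\rangle$, and the four Higgs doublets, and is broken only by $X$. A messenger-free K\"ahler term has the form $(X^\dagger)^{2k}\mathcal O$ or its conjugate, times powers of $X^\dagger X$, where
\begin{equation}
R(\mathcal O)=3k,\qquad \cQ(\mathcal O)=2k,\qquad P(\mathcal O)=0 .
\label{eq:Krule}
\end{equation}
The singlets $S$, $J$, $\bar J$, $\bar H_6\Phi$, and $H_6\bar\Phi$ do not satisfy \Eq{eq:Krule}, so $X$ induces no K\"ahler tadpole for them.

Let $\nu$ be the neutral member of the doublet in $\ell$. Majorana masses for $\nu$ and $N$ carry $B-L=-2$ and require $k=1$. The lowest operator is
\begin{equation}
K\supset\frac{c_{ij}}{2M^2}X^{\dagger2}N_iN_j+{\rm h.c.},\qquad
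\mu_S=\mu_0c,\qquad \mu_0=\frac{2\Lambda_X\Mm^2}{M^2}.
\label{eq:mu0}
\end{equation}

For a $\nu N$ mass, the only gauge-invariant candidates $\mathcal O$ of dimension three are $N\ell H_6$ and $N\ell\bar H_6^\dagger$. The first violates $P$ and the second violates $R$. The leading operators therefore have dimension four, for example $N\ell H_{15}\bar\Phi$.

For a $\nu\nu$ mass, suppose that $\ell\ell$ is multiplied by fewer than four background factors. Then exactly two of them are doublets. The condition $R=3$ requires both to be unconjugated, so each is $H_{15}$ or $H_6$. Each $H_{15}$ needs a factor $\bar\Phi$ or $\Phi^\dagger$ to cancel $q_X$, and each $H_6$ needs a factor $\mu_{15}^*$ to cancel $P$. This gives four factors, a contradiction. The leading operators therefore have dimension six, for example $(\ell H_{15}\bar\Phi)^2$.

Define $\langle H_{15}^0\rangle=v_u/\sqrt2$ and $\eP=v^2/(2M^2)$. At tree level and to first order in $F_X$, the Majorana terms of $\nu$ and $N$ are then
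\begin{equation}
\frac{\mu_0}{2}\left[N^TcN+2\eP\frac{v_u}{v}\,\nu^TaN+\eP^2\frac{v_u^2}{v^2}\,\nu^Tw\nu\right].
\label{eq:majorana}
\end{equation}
The matrices $c$, $a$, and $w$ are of order one and include all higher operators. K\"ahler terms can also contribute through the Higgs $F$ terms, which are of order $\mu v_u$. The only cubic candidates allowed by the gauge, $R$, and $\cQ$ charges contain $\bar H_{15}^\dagger$ or $H_6^\dagger$, and $P$ excludes them. These contributions thus start at $M^{-2}$ and only shift the coefficient matrices in Eqs.~\eqref{eq:majorana} and~\eqref{eq:mD}. We neglect terms proportional to the gravitino mass, since $m_{3/2}/\Lambda_X<10^{-7}$ below.

\section{Rank-two inverse seesaw for the active neutrinos}\label{sec:iss}
The neutral matter fields are $\nu,\nu^c\subset\ell$, the corresponding $\nu',n'\subset\ell'$, the field $\bar\nu'\subset e$, and $N,N'$. The fields $\nu$, $N$, and $\bar\nu'$ have $B-L=-1$, the fields $\nu^c$ and $\nu'$ have $B-L=+1$, and $n'$ and $N'$ have $B-L=\pm3$. Only classes (c) and (d) give them masses, and $\ell'$ occurs only in class (c). To all orders in $W$, the mass terms are
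\begin{equation}
\nu^{cT}\big(m_D^T\nu+M_NN+m'\bar\nu'\big)+\nu'^TM_E\bar\nu'+n'^TM_{N'}N' .
\label{eq:dirac}
\end{equation}
Here $M_N=Yv/\sqrt2$, and $M_E$, $M_{N'}$, and $m'$ arise from $y^E$, $Y'$, and $y^e$. We take $M_N$, $M_E$, and $M_{N'}$ to be nonsingular.

The Dirac matrix comes from $\ell_i\ell_jH_{15}$ with equal numbers of $\Phi$ and $\bar\Phi$. Such an $SU(3)_L$ invariant can be written with exactly one $\epsilon$ tensor, which holds at most one $\bar\Phi$. Up to powers of $\bar\Phi\Phi$, the possibilities are $(\ell_i\ell_jH_{15})$, $(\ell_i\ell_j\bar\Phi)(H_{15}\Phi)$, and $(\ell_iH_{15}\bar\Phi)(\ell_j\Phi)$. The first two are antisymmetric in flavor and can be absorbed into $y$. Hence
\begin{equation}
m_D=\frac{v_u}{\sqrt2}\,(y+\eP d),\qquad y^T=-y,
\label{eq:mD}
\end{equation}
with a general matrix $d$.

Equation~\eqref{eq:dirac} has exactly three zero modes. They satisfy $\bar\nu'=0$ and $N=-(v_u/v)\Theta\nu$, where $\Theta=Y^{-1}(y+\eP d)^T$. Since $\ell$ contains the light charged leptons, these modes are the observed neutrinos. Restricting \Eq{eq:majorana} to them gives
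\begin{equation}
m_\nu=m_0\left[\Theta^Tc\,\Theta-\eP(a\Theta+\Theta^Ta^T)+\eP^2w\right],\qquad
m_0=\mu_0\frac{v_u^2}{v^2},
\label{eq:mnu}
\end{equation}
up to their normalization $1+(v_u/v)^2\Theta^\dagger\Theta$, which is close to one.

Every rank-two mass matrix can be obtained. Let $m$ be a symmetric rank-two target, with either mass ordering, and let $mn=0$ with $n^\dagger n=1$. The matrix $A_{ij}=\epsilon_{ijk}n_k$ satisfies $An=0$ and $AA^\dagger=1-n^*n^T$, so $AA^\dagger m=m$. Therefore
\begin{equation}
y=y_0A,\qquad
c=Y^T\left(\frac{A^\dagger mA^*}{m_0y_0^2}+t\,nn^T\right)Y
\label{eq:fit}
\end{equation}
gives $m_\nu=m$ at $\eP=0$. The matrix $c$ is nonsingular for $t\ne0$.

Let $r=Y^Tn$. Appendix~\ref{app:light} shows that the remaining mass is
\begin{equation}
m_{\rm lightest}=m_0\,\eP^2\left|
\frac{\big(n^Td\,n-r^Tc^{-1}a^Tn\big)^2}{r^Tc^{-1}r}
+n^T\big(w-ac^{-1}a^T\big)n\right|+\mathcal O(\eP^3).
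\label{eq:light}
\end{equation}
The suppression by $(v/M)^4$ thus holds for arbitrary Wilson coefficients. Setting $a=w=0$ leaves the null-vector projection of the Dirac correction found in Ref.~\cite{KhanLi}. The terms containing $a$ and $w$ enter at the same order and cannot be dropped.

Equation~\eqref{eq:light} is a tree-level result. Loops below the supersymmetry-breaking scale also raise the rank, by about $10^{-13}$~eV in the Standard Model and possibly more through superpartner thresholds~\cite{DIS}. For $M=M_G$ these effects exceed \Eq{eq:light}. The observable consequence of the selection rules is that no cutoff-suppressed operator gives an appreciable lightest mass.

\section{Gauge mediation and the messenger scale from unification}\label{sec:gauge}
In the order $(X,3L,3C)$, the one-loop coefficients between $v$ and $\Mm$ and the messenger indices are
\begin{equation}
b=(12,3,0),\qquad n=(1,5,3).
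\label{eq:bn}
\end{equation}
The matching conditions are $\alpha_1^{-1}=(4\alpha_X^{-1}+\alpha_{3L}^{-1})/5$, $\alpha_2=\alpha_{3L}$, and $\alpha_3=\alpha_{3C}$. In the Standard Model basis the two vectors become $\hat b=(51/5,3,0)$ and $\hat n=(9/5,5,3)$. With $L_v=\ln(M_G/v)$ and $L_m=\ln(M_G/\Mm)$, unification requires
\begin{equation}
\alpha_G^{-1}=a_i-\frac{\hat b_iL_v+\hat n_iL_m}{2\pi},\qquad a_i=\alpha_i^{-1}(v)+\delta_i ,
\label{eq:unif}
\end{equation}
where $\delta_i$ contains two-loop and threshold corrections.

Define $D_1=2\pi(5a_1-12a_2+7a_3)$ and $D_2=2\pi(5a_1-3a_2-2a_3)$. Eliminating $\alpha_G$ gives $15L_v-30L_m=D_1$ and $42L_v-12L_m=D_2$. The unique solution is
\begin{equation}
\Mm^2=\omega\,M_G\,v,\qquad \omega=e^{D_1/15},\qquad
L_v=\frac{5D_2-2D_1}{180}.
\label{eq:geometric}
\end{equation}
Under one-loop MSSM running, with coefficients $(33/5,1,-3)$, $D_1$ is constant and $dD_2/d\ln v=-36$. At this order $\omega$ and $M_G$ are therefore independent of $v$.

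The origin of \Eq{eq:geometric} is the identity
\begin{equation}
\hat b+\tfrac12\hat n=\big(\tfrac{33}5,1,-3\big)+\tfrac92(1,1,1).
\end{equation}
If the MSSM couplings meet exactly, then $D_1=0$. Messengers at the geometric mean of $v$ and $M_G$ then reproduce the MSSM crossing scale for every $v$.

We identify the cutoff with $M_G$. Equations~\eqref{eq:mu0} and~\eqref{eq:geometric} give
\begin{equation}
\mu_0=2\omega\,\Lambda_X\frac{v}{M_G}.
\label{eq:mu0final}
\end{equation}
A different cutoff multiplies this expression by $(M_G/M)^2$, and a common messenger coupling different from one rescales $c$.

With $k_a=\alpha_a/4\pi$, the gauge-mediated boundary values are $M_a=n_ak_a\Lambda_X$ and $m^2=2\Lambda_X^2\sum_aC_an_ak_a^2$~\cite{Martin,GR}. The one-loop gauge running obeys $dm^2=-\sum_a(2C_a/b_a)\,dM_a^2$. For $\Phi$, which has $C_X=1/12$ and $C_{3L}=4/3$, we obtain $m_\Phi(v)=\eta_\Phi\Lambda_X$ with
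\begin{equation}
\eta_\Phi^2=2\sum_{a=X,3L}C_an_a\left\{k_a^2(\Mm)+\frac{n_a}{b_a}\big[k_a^2(\Mm)-k_a^2(v)\big]\right\}.
\label{eq:eta}
\end{equation}
Along $\Phi=\bar\Phi=\varphi/2$ the potential is $\kappa^2(\varphi^2-2v_0^2)^2/16+m_\Phi^2\varphi^2/2$. Its minimum gives the radial mass and vacuum sensitivity of Ref.~\cite{KhanLi},
\begin{equation}
m_\rho=\kappa v,\qquad
\Delta_\Phi\equiv\frac{v_0^2}{v^2}-1=\frac{2m_\Phi^2}{\kappa^2v^2}.
\label{eq:Delta}
\end{equation}
As in that work, we omit the Yukawa and trilinear soft terms and the running of $\kappa$.

\section{Proton decay}\label{sec:proton}
Baryon number is violated in $W$ only by class (e). The products $Q_LQ_LQ_L\ell$ and $u^cu^cd^ce$ both have $q_X=-1$, so each needs a factor of $\Phi$. The dimension-five coefficient, which was an independent quantity in Ref.~\cite{KhanLi}, is therefore
\begin{equation}
C_5\sim\frac{v}{\sqrt2M_G^2}\sim10^{-26}\ {\rm GeV}^{-1}\qquad(v=3\times10^6\ {\rm GeV})
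\end{equation}
before any flavor suppression.

To estimate the dimension-six rate we rescale the lifetime of Ref.~\cite{KhanLi} for a gauge boson of mass $M_G$,
\begin{equation}
\tau(p\to e^+\pi^0)\simeq1.84\times10^{36}\ {\rm yr}\,
\left(\frac{M_G}{4.49\times10^{16}\ {\rm GeV}}\right)^4\left(\frac{\alpha_G^{-1}}{3.80}\right)^2 .
\end{equation}
The values in \Tab{tab:numbers} give $(1$--$2)\times10^{35}$~yr, above the limit of $2.4\times10^{34}$~yr~\cite{SK}. In the realization of \Sec{sec:uv} the heavy gauge bosons vanish on the matter boundary. The number then indicates only the size of contact terms suppressed by $M_G^{-2}$.

\section{Inflation and stability of the transverse directions}\label{sec:inflation}
In this section $\Mp=1$. We use $K=-3\ln\Omega$ with
\begin{equation}
\Omega=1-\frac13\Big(|\Phi|^2+|\bar\Phi|^2+|S|^2+\sum|z|^2\Big)
+\frac\chi2(\bar\Phi\Phi+{\rm h.c.})+\frac{\zeta_S}{3}|S|^4 .
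\label{eq:Omega}
\end{equation}
Here $z$ runs over all matter, Higgs, and messenger fields other than $\Phi$, $\bar\Phi$, and $S$, and $X$ is a fixed background. As in Ref.~\cite{KhanLi}, we assume that \Eq{eq:Omega} and the $\kappa$ term keep their form at large field. The argument of \Sec{sec:nogo} shows that a selection rule cannot enforce this. All other superpotential couplings, renormalizable or not, are arbitrary.

Define $\xi=\chi/4-1/6$, $\beta=1+6\xi$, and $x=\xi\varphi^2$. On the trajectory $\Phi=\bar\Phi=\varphi/2$, $S=z=0$, and neglecting $v_0^2/\varphi^2$,
\begin{equation}
\Omega=1+x,\qquad V\equiv3H^2=\frac{\kappa^2\varphi^4}{16\Omega^2},\qquad
G_{\varphi\varphi}=\frac{1+\beta x}{\Omega^2},\qquad
\epsilon=\frac{8}{\varphi^2(1+\beta x)} .
\label{eq:traj}
\end{equation}
The observables are those of Ref.~\cite{KhanLi}. For $\xi=100$ and $55$ e-folds, $x_*=78$, $n_s=0.965$, and the tensor-to-scalar ratio is $3.5\times10^{-3}$. The scalar amplitude fixes $\kappa=4.23\times10^{-3}$.

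By class (a), $S$ couples to no field $z$ in $W$. Its large $F$ term therefore produces no holomorphic mass terms for these fields. The physical transverse eigenvalues of the covariant Hessian, derived in Appendix~\ref{app:sugra}, are
\begin{align}
m_z^2&=2H^2+\mathcal M^\dagger\mathcal M/\Omega,\label{eq:mz}\\
m_S^2&=H^2\left\{2+4\Omega\left[3\zeta_S-\frac{\beta(x-1)+1}{x(1+\beta x)}\right]\right\},\label{eq:mS}\\
m_\vartheta^2&=H^2\left\{\frac{4\beta\Omega}{1+\beta x}+\frac{3\epsilon}2\left[2-\frac{\Omega}{1+\beta x}\right]\right\},\label{eq:mtheta}\\
m_t^2&=M_V^2+\big(4-\tfrac32\epsilon\big)H^2 .\label{eq:mt}
\end{align}
Here $\mathcal M=\partial^2W/\partial z\,\partial z$ and $\vartheta=\arg\bar\Phi\Phi$. The label $t$ denotes the five real scalars in the massive vector multiplets, and $M_V^2\ge0$ is their $D$-term mass. Together with the inflaton and five Goldstone modes, these fields exhaust the scalar spectrum. The messengers have a further splitting from $F_X$, which is negligible because $F_X/H_*^2<10^{-9}$.

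Suppose $\xi\ge1$, so that $\beta\ge7$. When the fraction in \Eq{eq:mS} is positive, it is at most
\begin{equation}
\frac{x-1+1/\beta}{x^2}\le\frac{1}{4(1-1/\beta)}\le\frac7{24}.
\end{equation}
In \Eq{eq:mtheta} we have $\Omega\le1+\beta x\le\beta\Omega$, so $m_\vartheta^2\ge4H^2$. Consequently
\begin{equation}
m_\perp^2\ge2H^2\qquad\text{for }\ \xi\ge1,\quad \zeta_S\ge\tfrac1{10},\quad \epsilon\le1 .
\label{eq:stable}
\end{equation}
This bound covers every charged, colored, and neutral direction of the $331$ theory until the end of inflation. As a check, at $\xi=100$, $x=78$, and $\zeta_S=1$ the formulas give $m_\vartheta^2=4.05H^2$ and $m_S^2=946H^2$. Both agree with the numerical eigenvalues of Ref.~\cite{KhanLi}.

\section{Combined scale relation and parameter constraints}\label{sec:relation}
Equations~\eqref{eq:mnu} and~\eqref{eq:mu0final} give $m_0=2\omega(\Lambda_X/v)\,v_u^2/M_G$. Equation~\eqref{eq:Delta} gives $\Lambda_X/v=(\kappa/\eta_\Phi)\sqrt{\Delta_\Phi/2}$. Eliminating this ratio, we find at leading order in $\eP$
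\begin{equation}
\boxed{\;m_\nu=\omega\,\frac{\kappa\sqrt{2\Delta_\Phi}}{\eta_\Phi}\,\frac{v_u^2}{M_G}\;
y\,Y^{-T}c\,Y^{-1}y^T\;}
\label{eq:master}
\end{equation}
The gauge couplings determine $\omega$ and $M_G$, and the CMB amplitude determines $\kappa$ for given $\xi$. The messenger, supersymmetry-breaking, and $331$ scales enter only through $\Delta_\Phi$ and through logarithms in $\eta_\Phi$. There is no lepton-number mediator scale to adjust.

As a benchmark we keep $\Lambda_X=3\times10^5$~GeV and $\xi=100$ from Ref.~\cite{KhanLi}, and take $v=3\times10^6$~GeV and $v_u\simeq246$~GeV. We start from $\alpha_i^{-1}(M_Z)=(59.0,29.6,8.47)$ and run at one loop with a common superpartner threshold of $3$~TeV. This gives $\alpha_i^{-1}(v)=(49.46,30.26,15.66)$. All charged states with masses of order $v$ are placed at $v$. The results are in \Tab{tab:numbers}. The leading gaugino masses are $(0.76,3.8,5.8)$~TeV, the radial mass is $12.7$~TeV, and $\lambda_H\sim10^{-3}$ gives a TeV-scale $\mu$.

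\begin{table}[t]
\centering
\caption{Derived quantities at the benchmark. The second column of values includes the two-loop gauge terms above $v$, evaluated on the one-loop solution in Appendix~\ref{app:gauge}.}
\label{tab:numbers}
\begin{tabular}{@{}lccc@{}}
\toprule
 & one loop & with two-loop terms & Ref.~\cite{KhanLi}\\
\midrule
$(D_1,D_2)$ & $(-39,787)$ & $(9,812)$ & \\
$\omega$ & $0.075$ & $1.8$ & \\
$M_G$ [GeV] & $1.4\times10^{16}$ & $1.7\times10^{16}$ & $4.5\times10^{16}$\\
$\alpha_G^{-1}$ & $9.7$ & $8.4$ & $3.8$\\
$\Mm$ [GeV] & $5.7\times10^{10}$ & $3.1\times10^{11}$ & $3\times10^{15}$ (input)\\
$\mu_0$ [keV] & $9$ & $200$ & $5.9$ (fitted)\\
$m_{3/2}$ [GeV] & $0.004$ & $0.02$ & $213$\\
$m_\Phi$ [TeV] & $4.2$ & $4.4$ & $7.8$\\
$\Delta_\Phi$ & $0.21$ & $0.24$ & $7.5\times10^3$\\
$m_0$ [meV] & $0.06$ & $1.3$ & \\
\bottomrule
\end{tabular}
\end{table}

For $Y=Y_0\mathbf1$ and $c$ of order one, the atmospheric mass of $0.05$~eV requires $y_0/Y_0\simeq28$ and $6$ in the two columns. For example, $Y_0=10^{-3}$ places the heavy neutrinos at $2.1$~TeV. Flavor-dependent soft masses from the cutoff are of order $F_X/M_G\simeq1$--$5$~GeV, far below the gauge-mediated masses.

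The small $\Delta_\Phi$ results from the larger value of $v$, and raising $v$ would reduce it in Ref.~\cite{KhanLi} as well. The content of \Eq{eq:master} is that the same ratio now controls the neutrino mass, and that an untuned vacuum reproduces this mass with a moderate ratio of Yukawa couplings.

The factor $\omega$ depends exponentially on the corrections $\delta_i$, as the two columns show. Yukawa terms, two-loop terms below $v$, split thresholds, and Kaluza--Klein modes can shift it by similar amounts. We therefore know $\omega$ only to within one or two orders of magnitude. Equations~\eqref{eq:geometric} and~\eqref{eq:master} keep their form when these corrections are included in $\delta_i$.

\section{Conclusions}
We have shown that the lepton-number operator and the quartic neutrino law of Ref.~\cite{KhanLi} cannot be protected by a symmetry with the couplings used there. With the charges of \Tab{tab:fields}, the spurion is absent from the light-field superpotential to all orders. The inverse seesaw accommodates any rank-two mass matrix of the active neutrinos, all exotic fermions are massive, and the quartic tree-level law holds for arbitrary coefficients. Equation~\eqref{eq:light} gives its complete leading coefficient.

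Unification places the messengers near the geometric mean of the $331$ and unified scales. The neutrino, messenger, and inflationary relations then combine into \Eq{eq:master}. The benchmark has $\alpha_G^{-1}\simeq8$--$10$ and needs no cancellation in the $331$ vacuum. The same $R$ charges lead to the stability bound \eqref{eq:stable} for all transverse scalars of the $331$ theory.

Several assumptions remain. The selection rules are global symmetries and admit no four-dimensional $SU(6)$ completion. The small value of $v_0$ is radiatively stable but unexplained. The large-field form of the K\"ahler potential and of the $\kappa$ term is assumed, and the stability bound does not cover the supersymmetry-breaking sector or the extra-dimensional fields. We have not studied the electroweak minimum or the cosmology of the gravitino and of the stable lightest messenger.

\appendix

\section{The lightest Takagi mass}\label{app:light}
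Completing the square in \Eq{eq:mnu} gives
\begin{equation}
\frac{m_\nu}{m_0}=(\Theta_0+\eP\Theta_1)^Tc\,(\Theta_0+\eP\Theta_1)+\eP^2\big(w-ac^{-1}a^T\big),
\end{equation}
where $\Theta_0=Y^{-1}y^T$ and $\Theta_1=Y^{-1}d^T-c^{-1}a^T$. Since $yn=y^Tn=0$, we have $\Theta_0n=0$ and $r^T\Theta_0=0$.

Choose an orthonormal basis with $n$ as its first vector. The complementary $2\times2$ block of $m_\nu$ is nonsingular at $\eP=0$, and the off-diagonal entries are $\mathcal O(\eP)$. To leading order, the smallest singular value is therefore the modulus of the Schur complement of that block. The Schur complement is the stationary value of $\nu^Tm_\nu\nu$ over $\nu=n+\eP p$ with $n^\dagger p=0$. We have
\begin{equation}
\nu^Tm_\nu\nu=m_0\eP^2\left[s^Tc\,s+n^T(w-ac^{-1}a^T)n\right]+\mathcal O(\eP^3),\qquad
s=\Theta_1n+\Theta_0p .
\end{equation}
As $p$ varies, $s$ covers the affine plane $r^Ts=r^T\Theta_1n$. On this plane $s^Tcs$ is stationary at $s\propto c^{-1}r$, where it equals $(r^T\Theta_1n)^2/(r^Tc^{-1}r)$. The denominator is nonzero precisely when $c$ is nondegenerate on the plane $r^Ts=0$, that is, when $\Theta_0^Tc\,\Theta_0$ has rank two. Finally $r^T\Theta_1n=n^Td\,n-r^Tc^{-1}a^Tn$, which gives \Eq{eq:light}. The normalization of the zero modes does not affect this order because $\Theta_0n=0$.

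\section{Gauge coefficients and threshold terms}\label{app:gauge}
In the order $(X,3L,3C)$, the vector multiplets give $(0,-9,-9)$ and the three families give $(9,9,9)$. A pair $(\mathbf1,\mathbf3,1)+{\rm c.c.}$ gives $(\frac12,1,0)$, the pair $H_{15},\bar H_{15}$ gives $(2,1,0)$, and the two octets give $(0,3,3)$. These sums reproduce \Eq{eq:bn}.

The two-loop gauge coefficients are $B_{ab}=4\sum T_aC_b+\delta_{ab}[2C_a(G)\sum T_a-6C_a(G)^2]$~\cite{MV}. Below the messenger scale they equal those of Ref.~\cite{KhanLi}, and the messengers add $\Delta B$:
\begin{equation}
B=\begin{pmatrix}12&40&24\\5&82&24\\3&24&48\end{pmatrix},\qquad
\Delta B=\begin{pmatrix}1/3&16/3&0\\2/3&230/3&0\\0&0&54\end{pmatrix}.
\end{equation}
To first order, each interval contributes $\delta_a=-\sum_bB_{ab}I_b/(8\pi^2)$, where
\begin{equation}
I_b=\int\alpha_b\,d\ln\mu=\frac{2\pi}{b_b}\ln\frac{\alpha_b({\rm upper})}{\alpha_b({\rm lower})}.
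\end{equation}
Here $B_{ab}$ and $b_b$ are the coefficients of that interval, and $I_b=\alpha_b\,\Delta\ln\mu$ if $b_b=0$.

On the one-loop solution, the inverse couplings are $(54.27,30.26,15.66)$ at $v$, $(35.46,25.56,15.66)$ at $\Mm$, and $9.72$ at $M_G$. The lower interval has $I=(0.223,0.354,0.629)$ and the upper interval has $I=(0.626,0.759,0.999)$. The sum is $\delta_a=-(1.241,2.447,2.043)$, or $\delta_i=-(1.482,2.447,2.043)$ in the Standard Model basis. It raises $D_1$ by $48$ and $D_2$ by $25$. In \Eq{eq:eta} we use one-loop couplings for both columns of \Tab{tab:numbers}.

For the realization of \Sec{sec:uv} we follow the method of Ref.~\cite{HallNomura} and neglect boundary kinetic terms at the cutoff. Each even Kaluza--Klein level contributes $-2(0,3,3)$ to $b$. Each odd level contributes $-2(6,3,3)$, which equals $+2(0,3,3)$ up to a universal term. Summing up to $k_{\max}=M_GR_5/2$ and using $\prod_{k\le k_{\max}}2k/(2k-1)\simeq\sqrt{\pi k_{\max}}$ gives
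\begin{equation}
\delta D_1=\delta D_2\simeq12\ln\frac{\pi M_GR_5}{2}.
\end{equation}
This multiplies $\omega$ by $(\pi M_GR_5/2)^{4/5}$ and $M_G$ by $(\pi M_GR_5/2)^{1/5}$. These factors are not included in \Tab{tab:numbers}.

\section{Covariant supergravity masses}\label{app:sugra}
Let $g_{i\bar j}=-3\Omega_{i\bar j}$. The K\"ahler metric is $(g_{i\bar j}+3\Omega_i\Omega_{\bar j}/\Omega)/\Omega$, a rank-one modification of $g/\Omega$. Inverting it in the supergravity potential gives
\begin{equation}
V_F=\frac1{\Omega^2}\left[g^{i\bar j}W_i\bar W_{\bar j}
-\frac{3\,|W+g^{i\bar j}W_i\Omega_{\bar j}|^2}{\Omega+3g^{i\bar j}\Omega_i\Omega_{\bar j}}\right].
\label{eq:VF}
\end{equation}
The $D$ terms vanish on the trajectory. The $R$ symmetry prevents quadratic mixing among $z$, $S$, and $(\Phi,\bar\Phi)$. Within the last sector, the unbroken gauge group and the reflections $\Phi\leftrightarrow\bar\Phi^\dagger$ and $(\Phi,\bar\Phi)\to(\Phi^*,\bar\Phi^*)$ separate the modes treated below.

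\emph{The fields $z$.} At $S=0$, the superpotential is at least quadratic in $z$, and $W_S$ is independent of $z$. The second term of \Eq{eq:VF}, the terms $|W_\Phi|^2+|W_{\bar\Phi}|^2$, and the $D$-term potential are all quartic. To quadratic order,
\begin{equation}
V=\frac{\kappa^2\varphi^4/16+|\mathcal Mz|^2}{(1+x-|z|^2/3)^2}.
\end{equation}
The kinetic term is $|\partial z|^2/\Omega$, and the connection terms vanish at $z=0$. This gives \Eq{eq:mz}.

\emph{The singlet $S$.} On the trajectory $\Omega_\Phi=\Omega_{\bar\Phi}=\xi\varphi$, so the denominator in \Eq{eq:VF} is $1+\beta x$. To leading order in $S$ we have $W+g^{i\bar j}W_i\Omega_{\bar j}=\kappa\beta\varphi^2S/6$ and $g^{S\bar S}=1+4\zeta_S|S|^2$. Hence
\begin{equation}
V=3H^2\left\{1+|S|^2\left[4\zeta_S+\frac8{\varphi^2}-\frac{4\beta^2}{3(1+\beta x)}+\frac2{3\Omega}\right]\right\}.
\end{equation}
The kinetic term is $|\partial S|^2/\Omega$. Substituting $8/\varphi^2=4(\beta-1)/(3x)$ gives \Eq{eq:mS}.

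\emph{The phase $\vartheta$.} At $S=z=0$ the potential is $V_F=\kappa^2|\bar\Phi\Phi|^2/\Omega^2$. For $\Phi=\bar\Phi=\frac12\varphi e^{i\vartheta/2}$ we have $\delta\Omega=-\chi\varphi^2\vartheta^2/8$, with $\chi=2\beta/3$, and $G_{\vartheta\vartheta}=\varphi^2G_{\varphi\varphi}/4$. The covariant eigenvalue is
\begin{equation}
m_\vartheta^2=\frac{V_{,\vartheta\vartheta}}{G_{\vartheta\vartheta}}
+\frac{V_{,\varphi}\,\partial_\varphi\ln G_{\vartheta\vartheta}}{2G_{\varphi\varphi}} .
\end{equation}
Using $V_{,\vartheta\vartheta}=\chi\varphi^2V/(2\Omega)$ and $V_{,\varphi}=4V/(\varphi\Omega)$ gives \Eq{eq:mtheta}.

\emph{The massive vector multiplets.} For a Hermitian broken generator $T$, set $\Phi=e^{\tau T}\Phi_0$ and $\bar\Phi=\bar\Phi_0e^{-\tau T}$, with $t={\rm Re}\,\tau$. The imaginary part of $\tau$ is a gauge direction. The product $\bar\Phi\Phi$ is unchanged, while
\begin{equation}
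\delta\Omega=-\tfrac43t^2|T\Phi_0|^2,\qquad G_{tt}=4|T\Phi_0|^2/\Omega .
\end{equation}
Mixed Christoffel symbols vanish on a K\"ahler manifold. The sum of the two eigenvalues in the $\tau$ plane is therefore $V_{,tt}/G_{tt}=4H^2+M_V^2$, where $M_V^2$ comes from the $D$ terms.

The gauge direction is a Killing vector $k$ with $k\cdot\nabla V=0$. Differentiating this identity gives $k^Ak^B\nabla_A\nabla_BV=\frac12\nabla(k^2)\cdot\nabla V$. Since $k^2\propto\varphi^2/\Omega$, the corresponding eigenvalue is
\begin{equation}
\frac{V_{,\varphi}\,\partial_\varphi\ln(\varphi^2/\Omega)}{2G_{\varphi\varphi}}=\frac32\epsilon H^2 .
\end{equation}
Subtracting it from the sum gives \Eq{eq:mt}.

\begin{thebibliography}{99}
\bibitem{Deppisch} F.~F.~Deppisch, C.~Hati, S.~Patra, U.~Sarkar, and J.~W.~F.~Valle, Phys. Lett. B \textbf{762}, 432 (2016), arXiv:1608.05334.
\bibitem{LiPei} T.~Li, J.~Pei, F.~Xu, and W.~Zhang, Phys. Rev. D \textbf{102}, 016004 (2020), arXiv:1911.09551.
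\bibitem{KhanLi} I.~Khan and T.~Li, ``Inverse-seesaw and inflationary scale relations in a supersymmetric 331 model from an $SU(6)$ GUT model,'' arXiv:2609.06734.
\bibitem{KhanHiggsino} I.~Khan, A.~Muhammad, G.~Mustafa, F.~Atamurotov, A.~Abdujabbarov, and M.~Khan, arXiv:2609.23691.
\bibitem{KhanPBH} I.~Khan, N.~Ullah, A.~Muhammad, M.~Khan, G.~Mustafa, F.~Atamurotov, and A.~Abdujabbarov, arXiv:2610.07085.
\bibitem{MohapatraValle} R.~N.~Mohapatra and J.~W.~F.~Valle, Phys. Rev. D \textbf{34}, 1642 (1986).
\bibitem{Dias} A.~G.~Dias, C.~A.~de~S.~Pires, P.~S.~Rodrigues da Silva, and A.~Sampieri, arXiv:1206.2590.
\bibitem{Chacko} Z.~Chacko, P.~S.~B.~Dev, R.~N.~Mohapatra, and A.~Thapa, arXiv:2005.05413.
\bibitem{GM} G.~F.~Giudice and A.~Masiero, Phys. Lett. B \textbf{206}, 480 (1988).
\bibitem{AHMSW} N.~Arkani-Hamed, L.~J.~Hall, H.~Murayama, D.~Smith, and N.~Weiner, arXiv:hep-ph/0006312.
\bibitem{BJR} A.~Brignole, F.~R.~Joaquim, and A.~Rossi, arXiv:1007.1942.
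\bibitem{LNS} M.~Leurer, Y.~Nir, and N.~Seiberg, arXiv:hep-ph/9310320.
\bibitem{DSS} G.~Dvali, Q.~Shafi, and R.~Schaefer, arXiv:hep-ph/9406319.
\bibitem{Martin} S.~P.~Martin, arXiv:hep-ph/9608224.
\bibitem{HYZ} T.~Han, T.~Yanagida, and R.-J.~Zhang, arXiv:hep-ph/9804228.
\bibitem{Lee} H.~M.~Lee, arXiv:1005.2735.
\bibitem{FKLMV} S.~Ferrara, R.~Kallosh, A.~Linde, A.~Marrani, and A.~Van Proeyen, arXiv:1008.2942.
\bibitem{PallisToumbas} C.~Pallis and N.~Toumbas, arXiv:1108.1771.
\bibitem{FRV} M.~Fallbacher, M.~Ratz, and P.~K.~S.~Vaudrevange, arXiv:1109.4797.
\bibitem{Kawamura} Y.~Kawamura, arXiv:hep-ph/0012125.
\bibitem{HallNomura} L.~J.~Hall and Y.~Nomura, arXiv:hep-ph/0103125; arXiv:hep-ph/0111068.
\bibitem{PST} F.~Paccetti Correia, M.~G.~Schmidt, and Z.~Tavartkiladze, arXiv:hep-ph/0206307.
\bibitem{DIS} S.~Davidson, G.~Isidori, and A.~Strumia, arXiv:hep-ph/0611389.
\bibitem{GR} G.~F.~Giudice and R.~Rattazzi, arXiv:hep-ph/9801271.
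\bibitem{SK} A.~Takenaka \emph{et al.} (Super-Kamiokande Collaboration), arXiv:2010.16098.
\bibitem{MV} S.~P.~Martin and M.~T.~Vaughn, arXiv:hep-ph/9311340.
\end{thebibliography}
\end{document}
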